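\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=3.5cm,right=3.5cm,top=35mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\km}{\mathcal{M}}

\title[Holomorphic maps of complex nilmanifolds are affine]{A short proof that holomorphic maps of complex nilmanifolds are affine}
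\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wehler's theorem that a holomorphic map between complex nilmanifolds is induced by a group homomorphism followed by a right-translation. The original proof rests on the polynomial uniformisation of the universal covers and on growth estimates. The present one needs neither. It uses Malcev's extension theorem, one integration over the source, and the fact that holomorphic functions on a compact connected complex manifold are constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To classify the complex structures in a given family, one has to know the holomorphic maps between its members. For complex tori the answer is classical: all such maps are affine. Tori are the simplest \emph{complex nilmanifolds}, by which we mean manifolds $(\Gamma\backslash G,J)$, where $G$ is a simply connected nilpotent real Lie group, $\Gamma\subset G$ is a discrete cocompact subgroup, and $J$ is a left-invariant complex structure. In general $(G,J)$ is not a complex Lie group, and $(\Gamma\backslash G,J)$ need not be a tower of holomorphic torus bundles. Thus there is no evident reduction to the case of tori.

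\subsection*{The structure theorem}

The basis of Wehler's work \cite{Weh26} on Teichm\"uller and moduli spaces is that the classical answer holds nevertheless \cite[Theorem~A]{Weh26}. The purpose of this note is to give a simpler proof of this result.

\begin{thmA}[Theorem \ref{thm: main}]
Consider complex nilmanifolds $X=(\Gamma\backslash G,J)$ and $Y=(\Lambda\backslash H,I)$. Every lift $F\colon G\to H$ of a holomorphic map $f\colon X\to Y$ has the form $F=R_h\circ\Phi$. Here $\Phi\colon G\to H$ is a Lie group homomorphism taking $\Gamma$ into $\Lambda$, and $R_h$ is right multiplication by $h=F(e)$.
\end{thmA}

Let $\kc(\frg)$ be the set of complex structures on the Lie algebra $\frg$ of $G$. Wehler deduced from Theorem~A that the Teichm\"uller space $\kt(\frg)$ and the moduli space $\km(\frg,\Gamma)$ of left-invariant complex structures on $\Gamma\backslash G$ are orbit spaces \cite[Corollary~B]{Weh26}. We include the deduction for completeness.

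\begin{corB}[Corollary \ref{cor: moduli}]
There are natural identifications $\kt(\frg)=\kc(\frg)/G$ and $\km(\frg,\Gamma)=\kt(\frg)/\Aut(\Gamma)$.
\end{corB}

\subsection*{Earlier work}

For complex parallelisable nilmanifolds, Theorem~A is due to Winkelmann \cite[Theorem~5.2.5]{Win98}. The only earlier proof of the general case that we know of is the one in \cite[Section~2]{Weh26}. It starts from the solution of Hasegawa's conjecture by Hasegawa, Rollenske, Sillari, Tomassini and Wehler \cite{HRSTW26}, which identifies $(G,J)$ and $(H,I)$ with $\IC^n$ and $\IC^m$ by polynomial maps. That result relies in turn on theorems about injective polynomial maps \cite{BBR62,BCW82}. In the resulting coordinates, Wehler estimates the growth of $F$ and concludes from Liouville's theorem that $F$ is a polynomial. He then identifies $F$ by means of the Zariski density of $\Gamma$.

Closest to our method is the work of Evans and K\k{e}dra \cite[Proposition~4.1]{EK15} on a different problem, the classification of pseudoholomorphic tori in the Kodaira--Thurston manifold. They compare a lift $F$ with the homomorphism $\Phi$ that extends the map on fundamental groups. Then they show that $\log(\Phi^{-1}F)$ is constant by applying the Hopf maximum principle to an explicit second-order system. They point out that this system becomes harder to handle as the dimension and the nilpotency index grow.

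\subsection*{The method}

We borrow this comparison and write $F=\Phi\cdot\exp(v)\cdot h$, where $v$ is a function on the compact manifold $X$ with values in the Lie algebra $\frh$ of $H$. The new step is to read the first-order Cauchy--Riemann equation for $v$ in the \emph{smallest complex subalgebra} $\frk\subset\frh_\IC$ that contains all its data. A suitable character $\chi$ of $\frk$ removes every nonlinear term and leaves the statement that $\overline\partial(\chi\circ v)$ is left-invariant. Integration over $X$ gives $\chi\circ v=0$, and the minimality of $\frk$ then forces $v=0$. No holomorphic coordinates, estimates or density arguments are needed.

\section{Preliminaries}

In this section we fix the notation and prove two standard lemmas. Lie groups called simply connected are understood to be connected.

\subsection{Nilpotent Lie groups and Lie algebras}

A simply connected nilpotent Lie group is unimodular, and its exponential map is a diffeomorphism. Like \cite{Weh26}, we use the following classical theorem of Malcev; see \cite[Theorem~2.11]{Rag72}.

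\begin{thm}[Malcev]\label{thm: Malcev}
Let $G$ and $H$ be simply connected nilpotent Lie groups, and let $\Gamma\subset G$ be a discrete cocompact subgroup. Every homomorphism $\Gamma\to H$ extends uniquely to a Lie group homomorphism $G\to H$.
\end{thm}

A \emph{character} of a complex Lie algebra $\frk$ is a complex linear form $\chi\colon\frk\to\IC$ vanishing on $[\frk,\frk]$. Its kernel is a subalgebra.

\begin{lem}\label{lem: character}
Let $\frp$ be a subalgebra of a complex nilpotent Lie algebra $\frk$. If every character of $\frk$ that vanishes on $\frp$ is zero, then $\frk=\frp$.
\end{lem}

\begin{proof}
Put $\frk^1=[\frk,\frk]$ and $\frk^{j+1}=[\frk,\frk^j]$. The hypothesis says that $\frk=\frp+\frk^1$. If $\frk=\frp+\frk^j$, then $\frk^1=[\frp+\frk^j,\frp+\frk^j]\subset\frp+\frk^{j+1}$, and so $\frk=\frp+\frk^{j+1}$. Since $\frk^j=0$ for large $j$, we get $\frk=\frp$.
\end{proof}

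\subsection{Functions on complex nilmanifolds}

Let $X=(\Gamma\backslash G,J)$ be a complex nilmanifold, and let $\frg^{0,1}\subset\frg_\IC$ be the $(-i)$-eigenspace of $J$. We have $\frg\cap\frg^{0,1}=0$, and the integrability of $J$ means that $\frg^{0,1}$ is a subalgebra. We regard the elements of $\frg_\IC$ as left-invariant complex vector fields on $G$, and hence as vector fields on $X$.

The next lemma amounts to the known injectivity of $H^{0,1}(\frg,J)\to H^{0,1}_{\overline\partial}(X)$, see \cite{CF01}. Its proof is the usual averaging argument, as in \cite{Bel00}.

\begin{lem}\label{lem: average}
Let $w\colon X\to\IC$ be a smooth function such that $Zw$ is constant for each $Z\in\frg^{0,1}$. Then $w$ is constant.
\end{lem}

\begin{proof}
Since $G$ is unimodular, its Haar measure induces a probability measure $\mu$ on $X$ that is invariant under right-translations. The flow of $A\in\frg$ consists of the right-translations by $\exp(tA)$, so $\int_X Aw\,d\mu=0$. By linearity this holds for all $A\in\frg_\IC$. For $Z\in\frg^{0,1}$ we obtain $Zw=\int_X Zw\,d\mu=0$. Thus $w$ is holomorphic, and it is constant because $X$ is compact and connected.
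\end{proof}

\subsection{Logarithmic derivatives}

For a smooth map $a\colon G\to H$, let $\delta a=a^{-1}da$ be the pull-back of the left Maurer--Cartan form of $H$. We extend all real linear maps complex linearly, so that $\delta a(Z)$ is a function $G\to\frh_\IC$ for each $Z\in\frg_\IC$. If $G$ and $H$ carry left-invariant complex structures, then $a$ is holomorphic exactly when $\delta a(Z)$ takes values in $\frh^{0,1}$ for all $Z\in\frg^{0,1}$.

For a pointwise product we have $\delta(ab)=\Ad(b^{-1})\,\delta a+\delta b$. For a homomorphism $\Phi$ with differential $\varphi\colon\frg\to\frh$, the function $\delta\Phi(Z)$ is the constant $\varphi(Z)$. Combining these rules with $\Ad(\exp v)=e^{\ad v}$ and with the formula for the differential of $\exp$ \cite[Chapter~II, Theorem~1.7]{Hel78}, we get
\begin{equation}\label{eq: derivative}
\delta(\Phi\cdot\exp v)(Z)=\sum_{j\geq0}\frac{(-\ad v)^j}{j!}\,\varphi(Z)+\sum_{j\geq0}\frac{(-\ad v)^j}{(j+1)!}\,Zv
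\end{equation}
for every smooth map $v\colon G\to\frh$. Both sums are finite when $\frh$ is nilpotent.

\section{The structure of holomorphic maps}

We now prove Theorem~A. Note that a holomorphic map $X\to Y$ always lifts to the universal covers, and that its lifts are holomorphic.

\begin{thm}\label{thm: main}
Consider complex nilmanifolds $X=(\Gamma\backslash G,J)$ and $Y=(\Lambda\backslash H,I)$, and a lift $F\colon G\to H$ of a holomorphic map $f\colon X\to Y$. Put $h=F(e)$. Then $F=R_h\circ\Phi$ for a Lie group homomorphism $\Phi\colon G\to H$ taking $\Gamma$ into $\Lambda$.
\end{thm}

\subsection{Proof of Theorem \ref{thm: main}}

The proof has two steps. In the first we construct $\Phi$, together with a function $v$ on $X$ that measures the difference between $F$ and $R_h\circ\Phi$. In the second we show that $v$ vanishes.

\subsubsection{Step 1}

Since $F$ is a lift of $f$, there is a homomorphism $\rho\colon\Gamma\to\Lambda$ of deck groups with $F(\gamma x)=\rho(\gamma)F(x)$ for all $\gamma\in\Gamma$ and $x\in G$. Let $\Phi\colon G\to H$ be the extension of $\rho$ given by Theorem~\ref{thm: Malcev}, and let $\varphi\colon\frg\to\frh$ be its differential. Define a smooth map $v\colon G\to\frh$ by
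\[
F(x)=\Phi(x)\exp(v(x))\,h.
\]
Then $v(e)=0$. As $\Phi(\gamma x)^{-1}F(\gamma x)=\Phi(x)^{-1}F(x)$ for $\gamma\in\Gamma$, the map $v$ descends to $X$.

\subsubsection{Step 2}

Put $\frp=\Ad(h)\,\frh^{0,1}$. Since $\Ad(h)$ is an automorphism of the real Lie algebra $\frh$, the space $\frp$ is a complex subalgebra of $\frh_\IC$ with $\frh\cap\frp=0$. We have $\delta(\Phi\cdot\exp v)=\Ad(h)\,\delta F$, and $F$ is holomorphic. Hence at every point of $G$
\begin{equation}\label{eq: CR}
\delta(\Phi\cdot\exp v)(Z)\in\frp\qquad\text{for all }Z\in\frg^{0,1}.
\end{equation}
Let $\frk$ be the smallest complex subalgebra of $\frh_\IC$ containing
\begin{equation}\label{eq: generators}
\frp,\qquad\varphi(\frg^{0,1})\qquad\text{and}\qquad v(X).
\end{equation}
It is nilpotent because $\frh_\IC$ is. Let $\chi$ be a character of $\frk$ that vanishes on $\frp$. We claim that $\chi=0$.

Take $Z\in\frg^{0,1}$. The function $v$ has values in the complex vector space $\frk$, and therefore so does $Zv$. Also $\varphi(Z)\in\frk$. Thus all terms with $j\geq1$ in \eqref{eq: derivative} lie in $[\frk,\frk]$, and applying $\chi$ to \eqref{eq: CR} leaves
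\begin{equation}\label{eq: scalar}
\chi(\varphi(Z))+Z(\chi\circ v)=0.
\end{equation}
The first summand is a constant. By Lemma~\ref{lem: average} the function $\chi\circ v$ is constant, and it is zero because $v(e)=0$. Now \eqref{eq: scalar} shows that $\chi$ vanishes on $\varphi(\frg^{0,1})$ as well. So the subalgebra $\ker\chi$ contains all three sets in \eqref{eq: generators}, and the minimality of $\frk$ gives $\chi=0$, as claimed.

By Lemma~\ref{lem: character} we have $\frk=\frp$. Hence $v$ takes values in $\frh\cap\frp=0$, that is, $F=R_h\circ\Phi$. \qed

\begin{rem}
The nilpotency of $G$ was used only to extend $\rho$ and to know that $G$ is unimodular. The latter holds for every Lie group with a discrete cocompact subgroup. The proof therefore applies to a compact quotient $(\Gamma\backslash G,J)$ of any simply connected Lie group with a left-invariant complex structure, provided that $\rho$ extends to a Lie group homomorphism $G\to H$. The compactness of $Y$ was not used.
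\end{rem}

\section{Teichm\"uller and moduli spaces}

Fix a nilmanifold $M=\Gamma\backslash G$. Following \cite{Weh26}, the moduli space $\km(\frg,\Gamma)$ is the quotient of $\kc(\frg)$ in which $J$ and $J'$ are identified if there is a biholomorphism $(M,J)\to(M,J')$. For the Teichm\"uller space $\kt(\frg)$ one only allows biholomorphisms isotopic to the identity.

The group $\Aut(\frg)$ acts on $\kc(\frg)$ by conjugation. Hence $G$ acts through $\Ad$, and $\Aut(\Gamma)$ acts by way of Theorem~\ref{thm: Malcev}. Since $\Ad(G)$ is normal in $\Aut(\frg)$, the second action descends to $\kc(\frg)/G$.

\begin{cor}\label{cor: moduli}
With respect to these actions, $\kt(\frg)=\kc(\frg)/G$ and $\km(\frg,\Gamma)=\kt(\frg)/\Aut(\Gamma)$.
\end{cor}

\begin{proof}
Let $g\in G$, and let $\Phi$ be an automorphism of $G$ with $\Phi(\Gamma)=\Gamma$ and differential $\varphi$. Then $R_g\circ\Phi$ induces a diffeomorphism of $M$. Its logarithmic derivative is the constant $T=\Ad(g^{-1})\circ\varphi$, so it is a biholomorphism $(M,J)\to(M,J')$ exactly when $J'=TJT^{-1}$. If $\Phi=\id$, it is isotopic to the identity because $G$ is connected.

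Conversely, let $f\colon(M,J)\to(M,J')$ be a biholomorphism. By Theorem~\ref{thm: main}, each lift of $f$ has the form $R_g\circ\Phi$. Here $\Phi|_\Gamma$ is the induced map of deck groups, which is an automorphism of $\Gamma$. If $f$ is isotopic to the identity, we lift the isotopy starting from $\id_G$. This gives a lift of $f$ that commutes with $\Gamma$. For this lift $\Phi|_\Gamma=\id$, and thus $\Phi=\id$ by the uniqueness in Theorem~\ref{thm: Malcev}.
\end{proof}

\end{document}
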